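\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\tilk}{{\widetilde{k}}}
\newcommand{\tilc}{{\widetilde{c}}}
\newcommand{\tileta}{{\widetilde{\eta}}}
\newcommand{\tilomega}{{\widetilde{\omega}}}
\newcommand{\kcirc}{{k^\circ}}
\newcommand{\oC}{{\overline{C}}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\op}{{\rm op}}
\newcommand{\an}{{\rm an}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\res}{{\rm res}}
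\newcommand{\ord}{{\rm ord}}
\newcommand{\Star}{{\rm Star}}

\begin{document}

\title[Explicit lifting of differential forms]{Explicit lifting of differential forms on Berkovich curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Temkin and Tyomkin proved that in residue characteristic zero every tropical reduction datum comes from a Berkovich curve with a meromorphic differential form. We give a simpler proof of their theorem by writing the lift down. Near a vertex the form is a finite linear combination of forms defined over the residue field, and all gluing maps are given by one Taylor series. The proof needs neither successive approximations nor minimization of norms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $X$ be a curve over a non-archimedean field $k$ of residue characteristic zero, and let $\omega$ be a meromorphic differential form on $X$. In \cite{TT}, Temkin and Tyomkin attach to $(X,\omega)$ a metrized curve complex, a reduced form on each of its components, and a $k$-valued residue along each of its edges. Their main result, the lifting theorem \cite[Theorem~3.3.1]{TT}, says that a few local conditions characterize the data obtained in this way. The aim of this note is to give an elementary proof of that theorem in its full generality.

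\subsection{Earlier work}

\subsubsection{Smoothing of twisted differentials}
The complex prototype of the lifting theorem is due to Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{BCGGM}. They showed, by plumbing and also by flat geometry, that a twisted differential satisfying the global residue condition can be smoothed. Hu and Norton \cite{HN} gave another proof, based on a jump problem. Recently Grushevsky, Holmes and M\"oller \cite{GHM} used log geometry to construct the space of multi-scale differentials over $\ZZ$, and proved that the open stratum is dense in it away from small primes.

\subsubsection{The non-archimedean proof}
The only proof known to us of the lifting theorem itself, with prescribed residues in $k$ and with boundary allowed, is the original one. Brezner's extension to $q$-differentials \cite{Br} builds on it. It glues local lifts along annuli and has two technical ingredients.

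The first is a normal form for differentials on an annulus \cite[Proposition~4.1.3]{TT}. When the slope is non-zero, the normalizing coordinate is the limit of an infinite sequence of coordinate changes, each of which extracts a root. The second is the existence of a form with given residues and small norm \cite[Lemma~4.3.5]{TT}. It is found by minimizing the norm, using the theory of Cartesian spaces and the lifting of regular forms to a smooth model.

\subsection{Outline of the paper}
We recall the definitions in \S\ref{sec:red}, state the theorem in \S\ref{sec:main}, and prove it in \S\ref{sec:proofs}. In \S\ref{sec:good} we deduce a formula for the normalizing coordinate.

\subsubsection{The methods}
Each of the two ingredients above is replaced by a formula. Suppose that $\omega$ and $\omega'$ are nearby invertible forms on an annulus, with equal residues. Then $\omega'=\omega+df$ for a small function $f$. If $\omega$ had a primitive $z$, the translation $z\mapsto z+f$ would carry one form to the other. A non-zero residue prevents $z$ from existing, but the derivation $\partial=d/dz$ dual to $\omega$ exists anyway, and hence so does the Taylor series of the translation:
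$$g\longmapsto\sum_{j\ge0}\frac{f^j}{j!}\,\partial^jg.$$
This is our gluing map, whatever the slope and the residue. It converges like a geometric series, and its inverse is a series of the same kind.

At a vertex we use the form $c\eta+\sum\epsilon_e\theta_e$, where $\eta$ is the given reduced form, $\theta_e$ are differentials of the third kind on the reduction, and $\epsilon_e\in k$ are the errors in the residues of $c\eta$. The $\theta_e$ are defined over the residue field and so have norm one. Thus the correction is automatically small.

\subsubsection{Comparisons}
The decomposition into vertex and edge pieces, the use of constant curves, and the binomial forms on the edges are taken from \cite{TT}, although no result of that paper is used in the proof. Correcting residues by a small form goes back to the modification differentials of \cite{BCGGM}. The Taylor series above is a Lie series in the sense of Gr\"obner \cite{Gr}, evaluated at the variable time $f$. Constructing a conjugacy from a flow is in the spirit of Moser's trick \cite{Mo}, and is a known device in the local theory of holomorphic vector fields, see Garijo, Gasull and Jarque \cite{GGJ} and Teyssier \cite{Te}. What we add is the observation that this device works on a whole non-archimedean annulus at once, and that with the vertex formula it proves the lifting theorem.

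\subsection{Notation and convention}
The field $k$ is algebraically closed and complete for a non-trivial\footnote{For a trivial valuation there are no bounded edges, and the constant pair $(Y_x,c_x\eta_x)$ of \S\ref{sec:vertices} is already a lift.} non-archimedean absolute value. Its ring of integers is $\kcirc$, and its residue field $\tilk$ has characteristic zero. Hence $\kcirc\to\tilk$ has a section, which we fix in order to regard $\tilk$ as a subfield of $k$. Non-zero elements of $\tilk$, in particular non-zero integers, have absolute value one. Logarithms are to base $10$.

As in \cite{TT}, a $k$-analytic curve is \emph{nice} if it is compact, connected, separated, quasi-smooth and strictly analytic. A \emph{tropical curve} $\Gamma$ is a finite connected metric graph with vertices of types $1$ and $2$. The latter form a non-empty set $V_2(\Gamma)$. A bounded edge joins vertices of type $2$, has length $|e|\in\log|k^\times|$, and is taken with both orientations $e$ and $e^\op$. A leg has infinite length and is oriented from a vertex of type $2$ to a univalent vertex of type $1$. We write $E(\Gamma)$ for the set of all oriented edges, including legs, and $\Star(x)$ for those with tail $x$. We set $r_e:=10^{-|e|}$, so $r_e=0$ for a leg.

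\section{Tropical reduction of curves with differentials}\label{sec:red}
This section contains only definitions and standard facts.

\subsection{Annuli}\label{sec:annuli}
Let $I\subset(0,\infty)$ be an interval and $\CA=\{|s|\in I\}$ the corresponding annulus. The functions on $\CA$ are the Laurent series $g=\sum b_is^i$ such that $|b_i|r^i\to0$ as $i\to\pm\infty$ for all $r\in I$. The ring $\CO(\CA)$ is the completion of $k[s^{\pm1}]$ for the family of multiplicative norms
$$|g|_r:=\max_i|b_i|r^i,\qquad r\in I,$$
and $|g(z)|\le|g|_r$ at every point $z$ with $|s(z)|=r$.

The \emph{residue} $\Res_\CA(\omega)$ of a form $\omega=h\frac{ds}{s}$ is the constant term of $h$. We call $m=as^n$ a \emph{leading monomial} of $\omega$ if
$$|h-m|_r<|m|_r\qquad\text{for all }r\in I.$$
In this case $h$ is a unit and $|h|_r=|m|_r$.

\subsection{The metrized curve complex}
Let $\omega\ne0$ be a meromorphic form on a nice curve $X$. Let $V\subset X$ be a finite set of points of types $1$ and $2$, containing the zeros and poles of $\omega$, such that $X\setminus V$ is a disjoint union of open discs and finitely many open annuli and punctured discs. Then $V$ and the skeletons of the annuli and punctured discs form a tropical curve $\Gamma$, called a \emph{skeleton} of $(X,\omega)$. An edge $e$ corresponds to a component $\{r_e<|t|<1\}$, where we take $|t|$ to decrease along $e$.

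Each $x\in V_2(\Gamma)$ has a smooth connected reduction curve $C_x$ over $\tilk$, and the edges $e\in\Star(x)$ mark distinct closed points $p_e\in C_x$. A collection $\CC=(\Gamma,(C_x),(p_e))$ of this kind is a \emph{metrized curve complex with boundary}, cf.\ \cite{AB}. Its \emph{boundary} consists of the vertices $x$ for which $C_x$ is not proper.

\subsection{The graded reduction and the residue function}
Let $\|\ \|_x$ be the K\"ahler norm at $x\in V_2(\Gamma)$, and let $k^\gr$ be the graded ring associated with the absolute value of $k$. If $|c|=\|\omega\|_x$, then $c^{-1}\omega$ reduces to a non-zero rational form $\eta$ on $C_x$. The \emph{graded reduction} of $\omega$ at $x$ is
$$\tilomega^\gr_x:=\eta\otimes\tilc\in\Omega_{\tilk(C_x)/\tilk}\otimes_\tilk k^\gr,$$
where $\tilc$ is the class of $c$ in degree $|c|$. It does not change if a form of smaller norm is added to $\omega$. For $e\in E(\Gamma)$, let $\Re_\omega(e)\in k$ be the residue of $\omega$ on the corresponding component $\{r_e<|t|<1\}$. The \emph{tropical reduction} of $(X,\Gamma,\omega)$ is the triple $\gamma(X,\Gamma,\omega):=(\CC,\tilomega^\gr,\Re_\omega)$.

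\subsection{Constant curves}\label{sec:const}
Let $C$ be a smooth connected $\tilk$-curve with smooth compactification $\oC$. Let $Y\subset(\oC\otimes_\tilk k)^\an$ be the preimage of $C$ under the reduction map of the smooth model $\oC\otimes_\tilk\kcirc$. We view rational forms on $C$ as meromorphic forms on $Y$ by extension of scalars. We will use the usual description of a curve with good reduction, see \cite[Proposition~2.4.4]{Ber90} and \cite[Proposition~2.2]{BL}.

(a) The curve $Y$ is nice. The preimage of the generic point of $C$ is a single point of type $2$, with reduction curve $C$. At this point a non-zero rational form on $C$ has norm one and reduces to itself.

(b) If $p\in C$ is a closed point and $s\in\tilk(C)$ is a uniformizer at $p$, then $s$ identifies the preimage $D_p$ of $p$ with the open unit disc. On $D_p$ a rational form on $C$ is given by its Laurent expansion in $\tilk(\!(s)\!)\,ds$.

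\section{The main result}\label{sec:main}

\subsection{The tropical reduction datum}
Consider a triple $\gamma=(\CC,\tileta^\gr,\Re)$, where $\CC$ is a metrized curve complex with boundary, $\Re\colon E(\Gamma)\to k$ is a function, and $\tileta^\gr_x=\eta_x\otimes\tilc_x$ for $x\in V_2(\Gamma)$, with $c_x\in k^\times$ and $\eta_x$ a non-zero rational form on $C_x$. It is understood that $\Re(e^\op)=-\Re(e)$ for bounded $e$, and that the zeros and poles of $\eta_x$ on $C_x$ are among the marked points. For $e\in\Star(x)$ let $n_e:=\ord_{p_e}(\eta_x)+1$ be the log-order of $\eta_x$ at $p_e$.

\begin{defin}\label{def:datum}
We say that $\gamma$ is a \emph{tropical reduction datum} if
\begin{enumerate}
\item $|c_y|=|c_x|\,r_e^{n_e}$ for every bounded edge $e$ from $x$ to $y$;
\item $|\Re(e)-c_x\res_{p_e}(\eta_x)|<|c_x|$ for every $x\in V_2(\Gamma)$ and $e\in\Star(x)$;
\item $\sum_{e\in\Star(x)}\Re(e)=0$ whenever $C_x$ is proper;
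\item $\Re(e)=0$ for every leg $e$ with $n_e>0$.
\end{enumerate}
\end{defin}

\begin{rem}
These are the four conditions of \cite[Definition~3.1.4]{TT}, written in terms of $c_x$ and $\eta_x$. Condition (1) says that the level function $x\mapsto\log|c_x|$ has slope $-n_e$ along $e$. Condition (2) says that $\Re(e)$ reduces in degree $|c_x|$ to the residue of $\tileta_x^\gr$. The two standing assumptions on $\Re$ and $\eta_x$ are implicit in \emph{loc.\ cit.} They hold for every tropical reduction, so they cannot be omitted, and the proof in \cite{TT} uses both.
\end{rem}

\subsection{Lifting}
We can now state the result of Temkin and Tyomkin.

\begin{thm}\label{thm:lifting}
Every tropical reduction datum $\gamma$ is of the form $\gamma(X,\Gamma,\omega)$, where $X$ is a nice $k$-analytic curve, $\omega$ is a non-zero meromorphic differential form on $X$, and $\Gamma$ is a skeleton of $(X,\omega)$.
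\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Taylor's formula on analytic annuli}

\begin{prop}\label{prop:taylor}
Let $\omega$ and $\omega'$ be forms on $\CA=\{|s|\in I\}$ with equal residues and a common leading monomial. Then $\CA$ has an automorphism $\phi$ that preserves $|s|$ and satisfies $\phi^*\omega=\omega'$.
\end{prop}

\begin{proof}
Write $\omega=h\frac{ds}{s}$ and $\omega'-\omega=\sum_{i\ne0}b_is^i\frac{ds}{s}$, and set $f:=\sum_{i\ne0}b_is^i/i$. Then $\omega'=\omega+df$. Since $|i|=1$ and the leading monomial is common, $\lambda_r:=|f|_r/|h|_r<1$ for all $r\in I$. Let $\partial=h^{-1}s\frac{d}{ds}$ be the derivation defined by $dg=(\partial g)\,\omega$, and set
\begin{equation}\label{eq:T}
T(g):=\sum_{j\ge0}\frac{f^j}{j!}\,\partial^jg,\qquad g\in\CO(\CA).
\end{equation}
As $|\partial g|_r\le|g|_r/|h|_r$ and $|j!|=1$, the $j$-th term has norm at most $\lambda_r^j|g|_r$. So the series converges and $|T(g)-g|_r\le\lambda_r|g|_r$. In particular, $T$ is continuous, and $|T(s)|=|s|$ at every point of $\CA$. Hence there is a morphism $\phi\colon\CA\to\CA$ with $\phi^*s=T(s)$, and it preserves $|s|$. By the Leibniz rule $T$ is a homomorphism of $k$-algebras, so $T=\phi^*$ by continuity.

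Differentiating \eqref{eq:T} term by term gives
\begin{equation}\label{eq:dT}
dT(g)=T(\partial g)\,\omega+T(\partial g)\,df=T(\partial g)\,\omega'.
\end{equation}
On the other hand, $dT(g)=\phi^*(dg)=T(\partial g)\,\phi^*\omega$. For $g=s$ the function $\partial g=s/h$ is a unit, and we conclude that $\phi^*\omega=\omega'$.

Exchanging $\omega$ and $\omega'$ replaces $f$ by $-f$, and produces $\partial'$ and $T'=\phi'^*$. Equation \eqref{eq:dT} says that $\partial'T=T\partial$. Therefore
$$T'T(g)=\sum_{i,j\ge0}\frac{(-f)^i}{i!}\,\frac{f^j}{j!}\,\partial^{i+j}g=g$$
by the binomial formula. By symmetry $TT'(g)=g$, so $\phi'$ is the inverse of $\phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lifting}}
For each $x\in V_2(\Gamma)$ and $e\in\Star(x)$ choose a uniformizer $s_e\in\tilk(C_x)$ at $p_e$, and define $a_e,\epsilon_e\in k$ by
$$c_x\eta_x=\bigl(a_es_e^{n_e}+\text{higher order terms}\bigr)\frac{ds_e}{s_e},\qquad \epsilon_e:=\Re(e)-c_x\res_{p_e}(\eta_x).$$
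Then $|a_e|=|c_x|$, and condition (2) gives $|\epsilon_e|<|a_e|$ and $|\Re(e)|\le|a_e|$. We will write down a form for the vertex $x$ and a form for the edge $e$, both with leading coefficient $a_e$, leading exponent $n_e$ and residue $\Re(e)$. Proposition~\ref{prop:taylor} will then glue them.

\subsubsection{The vertices}\label{sec:vertices}
Let $Y_x$ be the constant curve attached to $C_x$ in \S\ref{sec:const}, and denote its point over the generic point of $C_x$ again by $x$. Choose an unmarked closed point $o\in\oC_x$, taking it outside $C_x$ if $C_x$ is not proper. By Riemann--Roch, for each $e\in\Star(x)$ there is a form $\theta_e$ on $\oC_x$ whose only poles are simple poles at $p_e$ and $o$, with residues $1$ and $-1$. On $Y_x$ set
$$\omega_x:=c_x\eta_x+\sum_{e\in\Star(x)}\epsilon_e\theta_e.$$

\begin{lem}\label{lem:vertex}
(i) The graded reduction of $\omega_x$ at $x$ is $\tileta^\gr_x$.

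(ii) If $p\in C_x$ is unmarked, then $\omega_x$ has no zeros or poles on $D_p$.

(iii) If $e\in\Star(x)$ and $\rho<1$ is close enough to $1$, then on $\{\rho<|s_e|<1\}\subset D_{p_e}$ the form $\omega_x$ has residue $\Re(e)$ and leading monomial $a_es_e^{n_e}$.
\end{lem}

\begin{proof}
Choose $0<\delta<1$ with $|\epsilon_e|\le\delta|c_x|$ for all $e\in\Star(x)$. By \S\ref{sec:const}(a), the form $\theta:=\sum\epsilon_e\theta_e$ has $\|\theta\|_x\le\delta|c_x|$, which proves (i). By \S\ref{sec:const}(b), on a disc $D_p$ with its coordinate $s$ we have
$$c_x\eta_x=c_x\sum_{i\ge n}\alpha_is^i\,\frac{ds}{s},\qquad \theta=c_x\sum_{i\ge0}\beta_is^i\,\frac{ds}{s},$$
where $n=\ord_p(\eta_x)+1$, $|\alpha_i|\le|\alpha_n|=1$ and $|\beta_i|\le\delta$.

If $p$ is unmarked, then $n=1$ and $\beta_0=0$. The latter needs an argument only when $p=o$. In that case $C_x$ is proper, and $c_x\beta_0=-\sum\epsilon_e=0$ by condition (3) and the residue theorem for $\eta_x$. Thus $\omega_x=c_x(u_0+u_1s+\cdots)\,ds$ with $|u_i|\le|u_0|=1$, which proves (ii).

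If $p=p_e$ and $s=s_e$, write $\omega_x=h\frac{ds}{s}$. The constant term of $h$ is $c_x\res_{p_e}(\eta_x)+\epsilon_e=\Re(e)$. Moreover, $|h-a_es^n|_r\le|c_x|\max(r^{n+1},\delta)$, and this is less than $|a_e|r^n$ for all $r<1$ close to $1$. This proves (iii).
\end{proof}

\subsubsection{The edges}\label{sec:edges}
Let $\CA_e$ be the annulus $\{r_e<|t_e|<1\}$ if $e$ is bounded, and the disc $\{|t_e|<1\}$ if $e$ is a leg. Equip it with the meromorphic form
$$\omega_e:=\bigl(a_et_e^{n_e}+\Re(e)\bigr)\frac{dt_e}{t_e}\quad\text{if }n_e\ne0,\qquad\quad \omega_e:=\Re(e)\frac{dt_e}{t_e}\quad\text{if }n_e=0.$$

\begin{lem}\label{lem:edge}
(i) On $\{r_e<|t_e|<1\}$ the form $\omega_e$ has residue $\Re(e)$ and leading monomial $a_et_e^{n_e}$.

(ii) If $e$ is bounded, then there is $q\in k$ with $|q|=r_e$ such that the relation $t_et_{e^\op}=q$ identifies $(\CA_e,\omega_e)$ with $(\CA_{e^\op},\omega_{e^\op})$.
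\end{lem}

\begin{proof}
For bounded $e$, condition (1) applied to $e$ and $e^\op$ gives $|a_{e^\op}|=|a_e|r_e^{n_e}$ and $n_{e^\op}=-n_e$.

(i) The residue is clear. If $n_e=0$, then $|\Re(e)-a_e|=|\epsilon_e|<|a_e|$. If $n_e\ne0$, we need $|\Re(e)|<|a_e|r^{n_e}$ for $r_e<r<1$. For $n_e<0$ this follows from $|\Re(e)|\le|a_e|$. For $n_e>0$ it follows from condition (4) if $e$ is a leg, and from $|\Re(e)|=|\Re(e^\op)|\le|a_{e^\op}|=|a_e|r_e^{n_e}$ if $e$ is bounded.

(ii) If $n_e=0$, take any $q$ with $|q|=r_e$. Otherwise take a solution of $a_eq^{n_e}=-a_{e^\op}$, which necessarily has $|q|=r_e$. The forms agree because $dt_e/t_e=-dt_{e^\op}/t_{e^\op}$ and $\Re(e)=-\Re(e^\op)$.
\end{proof}

\subsubsection{The patching}
Identify $\CA_e$ with $\CA_{e^\op}$ by Lemma~\ref{lem:edge}(ii), so that there is one piece for each unoriented edge. Fix $\rho\in(0,1)$ such that, for every $e$, Lemma~\ref{lem:vertex}(iii) holds and $\rho^2>r_e$. Let $U_x\subset Y_x$ be the open complement of the closed discs $\{|s_e|\le\rho\}\subset D_{p_e}$, $e\in\Star(x)$. For $e\in\Star(x)$ consider the collars
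$$\CB_e:=\{\rho<|s_e|<1\}=D_{p_e}\cap U_x,\qquad \CB'_e:=\{\rho<|t_e|<1\}\subset\CA_e.$$
By Lemmas~\ref{lem:vertex}(iii) and~\ref{lem:edge}(i), Proposition~\ref{prop:taylor} provides an isomorphism $\phi_e\colon\CB_e\to\CB'_e$ with $|\phi_e^*t_e|=|s_e|$ and $\phi_e^*\omega_e=\omega_x$.

The $\CB_e$ are pairwise disjoint in $\coprod U_x$. The $\CB'_e$ are pairwise disjoint in $\coprod\CA_e$ because $\rho^2>r_e$. So we may glue these two spaces along the isomorphism $\coprod\phi_e$ of open subspaces, with no cocycle condition to check \cite[Proposition~1.3.3]{Ber93}. We obtain a quasi-smooth strictly $k$-analytic curve $X$, on which the forms $\omega_x$ and $\omega_e$ define a meromorphic form $\omega$.

Let us check that $X$ is nice. It is connected because $\Gamma$ and all the pieces are. If $\rho<\rho'<1$, then $X$ is covered by finitely many compact sets: the curves $Y_x$ with the open discs $\{|s_e|<\rho'\}\subset D_{p_e}$ removed, and the sets $\{r_e/\rho'\le|t_e|\le\rho'\}\subset\CA_e$. So $X$ is compact. Define a continuous map $X\to\Gamma$ by sending a point of $\CA_e$ to the point of $e$ at distance $-\log|t_e|$ from the tail, and the remaining points of $U_x$ to $x$. The separated spaces $U_x$ and $\CA_e$ are the preimages of the members of an open cover of the Hausdorff space $\Gamma$. So $X$ is separated.

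It remains to read off the reduction. The complement of $V_2(\Gamma)$ in $X$ is the disjoint union of the pieces $\CA_e$ and the discs $D_p$ with $p$ unmarked. By Lemmas~\ref{lem:vertex}(ii) and~\ref{lem:edge}(i), $\omega$ can have zeros or poles only at the points $t_e=0$, where $e$ is a leg. Taking these points as the vertices of type $1$, we see that $\Gamma$, with its given edge lengths, is a skeleton of $(X,\omega)$. Since $U_x$ is a neighborhood of $x$ in both $X$ and $Y_x$, the reduction curve at $x$ is $C_x$, the edge $e\in\Star(x)$ marks $p_e$, and $\tilomega^\gr_x=\tileta^\gr_x$ by Lemma~\ref{lem:vertex}(i). Finally, $\Re_\omega(e)=\Re(e)$ by Lemma~\ref{lem:edge}(i). Hence $\gamma(X,\Gamma,\omega)=\gamma$. \qed

\section{A formula for good coordinates}\label{sec:good}
Proposition~\ref{prop:taylor} also recovers the normal form of \cite[Proposition~4.1.3]{TT}, with an explicit coordinate. Let $\omega'=\sum b_is^i\frac{ds}{s}$ have no zeros or poles on an annulus. Then one of the terms $b_ns^n$ is a leading monomial. Put $h(s):=b_ns^n+b_0$ if $n\ne0$, and $h(s):=b_0$ if $n=0$. Applying \eqref{eq:T} to $\omega=h(s)\frac{ds}{s}$, we get $\omega'=h(t)\frac{dt}{t}$ in the coordinate
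$$t=\sum_{j\ge0}\frac{f^j}{j!}\left(\frac{s}{h(s)}\frac{d}{ds}\right)^{j}(s),\qquad f=\sum_{i\ne0,n}\frac{b_i}{i}s^i.$$
For $n=0$ the series sums to $s\exp(f/b_0)$, which is the formula used in \cite{TT} in that case. For $b_0=0$ it sums to $s\bigl(1+nf/(b_ns^n)\bigr)^{1/n}$, which is the first approximation used there. In the remaining case it takes the place of the infinite sequence of approximations.

\end{document}
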